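\documentclass[a4paper,11pt]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Conj}[Def]{Conjecture}

\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\RUCB}{RUCB}

\title{Amenability for unitary groups via random polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Alekseev, Schmidt and Thom: inductive limits of one-dimensional noncommutative CW-complexes have norm-amenable unitary groups. The invariant mean comes from an explicit random polygon, whose almost invariance is checked using only Haar measure and the Cauchy--Schwarz inequality. The argument replaces the results on path groups, co-compact subgroups and stable rank on which the original proof rests.
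\end{abstract}

\maketitle

\section{Introduction}

Approximation properties of an operator algebra are often reflected in invariant means on its unitary group. For a unital $C^*$-algebra $A$, Paterson \cite{Pat} identified amenability of $\UU(A)$ in the weak topology with nuclearity of $A$. Amenability in the norm topology, considered by Ng \cite{Ng}, is more restrictive. It also forces the \emph{QTS property}, that is, the existence of a tracial state on each non-zero quotient of $A$. Alekseev, Schmidt and Thom \cite{AST} proposed the following picture, whose terms are recalled in Section \ref{notions}.

\begin{Conj}[Alekseev--Schmidt--Thom]\label{conj}
A separable unital $C^*$-algebra $A$ has either all or none of these properties:
\begin{enumerate}
\item[$(i)$] nuclearity together with the QTS property,
\item[$(ii)$] symmetric amenability,
\item[$(iii)$] strong amenability,
\item[$(iv)$] amenability of $\UU(A)$ in the norm topology,
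\item[$(v)$] skew-amenability of $\UU(A)$ in the weak topology.
\end{enumerate}
\end{Conj}

Ozawa had proved $(i)\Leftrightarrow(ii)$ in \cite{Oz13}. He later found non-nuclear algebras satisfying $(v)$, so the last item has to be dropped outside the nuclear setting \cite{Oz23}. Our subject is the main theorem of \cite{AST}.

\begin{Thm}[Alekseev--Schmidt--Thom]\label{main}
The unitary group of any inductive limit of one-dimensional noncommutative CW-complexes is amenable in the norm topology. Consequently, $(i)$--$(v)$ are equivalent for every simple, separable, unital, nuclear, $\mathcal Z$-stable $C^*$-algebra in the UCT class whose $K_0$-group is torsion-free.
\end{Thm}

In \cite{AST} the first assertion is assembled from three results. The first is amenability of $C([0,1],\UU(n))$. Pestov \cite{P20} derived it from the asymptotic invariance of Wiener measure, due to Malliavin and Malliavin \cite{MM}. It also follows from his theorems on finite energy paths \cite{P20,P26}, which use product integrals and the geometry of high-dimensional Euclidean balls. The second, needed for the boundary conditions, is the theorem of Pestov and Schneider \cite{PS} on co-compact subgroups of amenable SIN groups. The third, used in passing to the limit, is Rieffel's identification of $\UU/\UU_0$ with $K_1$ in stable rank one.

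We use none of the three. We run a random walk of $N$ steps in a compact unitary group, add one more step to meet the boundary condition, and join the vertices by geodesics. Multiplication by a Lipschitz path perturbs each random step by $O(1/N)$. Measured by the inner product of square roots of densities, this costs only $O(1/N^2)$ per step, and hence $O(1/N)$ in total. The closing step costs nothing, because we arrange that it is not perturbed at all.

The idea of obtaining a mean from increasingly wild random paths belongs to \cite{MM}, and the closest earlier work is that of Pestov \cite{P20,P26}, whose measures also live on piecewise geodesic paths. Comparing product measures through square roots of densities is the method of Kakutani \cite{Kak}. What we add is a choice of measure for which this comparison takes a few lines, and the treatment of the boundary condition by the closing step.

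The proof of the first assertion consists of Lemma \ref{dense} and Sections \ref{cw} and \ref{limits}, and is self-contained. The second assertion follows from it because, by classification theory, the stably finite algebras in question are such inductive limits. This input is the same as in \cite{AST}, and is quoted in Section \ref{elliott}. Section \ref{remarks} contains an example and comments on the scope of the method.

\section{Notions of amenability}\label{notions}

\subsection{Approximate diagonals}

Let $A$ be a unital $C^*$-algebra. Equip the algebraic tensor product $A\otimes A$ with the projective norm $\norm{\cdot}_\wedge$ and the bimodule structure $a(x\otimes y)b=ax\otimes yb$. An \emph{approximate diagonal} is a bounded net $(\Delta_i)$ in $A\otimes A$ whose image under multiplication tends to $1$ and which satisfies $\norm{a\Delta_i-\Delta_ia}_\wedge\to0$ for all $a\in A$. One calls $A$ \emph{symmetrically amenable} if it has an approximate diagonal fixed by the flip $x\otimes y\mapsto y\otimes x$. It is \emph{strongly amenable} if such a net exists in the convex hull of the tensors $u\otimes u^*$, $u\in\UU(A)$. Thus $(iii)\Rightarrow(ii)$ holds by definition.

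\begin{Thm}[Ozawa \cite{Oz13}]\label{ozawa}
A unital $C^*$-algebra is symmetrically amenable if and only if it is nuclear and has the QTS property.
\end{Thm}

\subsection{Invariant means}

For a function $f$ on a topological group $G$, put $f_g(u)=f(gu)$ and $f^g(u)=f(ug)$. Let $\RUCB(G)$ be the algebra of bounded functions with $\norm{f_g-f}_\infty\to0$ as $g\to1$. A \emph{mean} is a state on this algebra. The group is \emph{amenable} if some mean $m$ satisfies $m(f_g)=m(f)$ for all $f$ and $g$, and \emph{skew-amenable} if some mean satisfies $m(f^g)=m(f)$ for all $f$ and $g$. Unitary groups carry the norm topology unless stated otherwise. Since the norm metric is bi-invariant, $\RUCB(\UU(A))$ then consists of the bounded functions that are uniformly continuous for this metric.

\begin{Lemma}\label{dense}
Let $(m_i)$ be a net of means on $\RUCB(G)$. If $m_i(f_g-f)\to0$ for all $f\in\RUCB(G)$ and all $g$ in a dense subset of $G$, then $G$ is amenable.
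\end{Lemma}

\begin{proof}
Let $m$ be a weak$^*$ cluster point of the net. For each $f$, the function $g\mapsto m(f_g-f)$ is continuous and vanishes on a dense set.
\end{proof}

The next proposition is needed only for the second assertion of Theorem \ref{main}. Its statements are known, see \cite{AST}. In part (1), Day's convexity argument \cite{Day} takes the place of the topological F\o lner sets used there. Part (2) is the averaging argument of \cite[Proposition 4.5]{GP}.

\begin{Prop}\label{soft}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item Property $(iv)$ implies $(iii)$ and $(v)$.
\item Property $(v)$ implies that $A$ has a tracial state.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $m$ be a left invariant mean. Its image under the isometry $u\mapsto u^*$ is right invariant. Restricting that image to the smaller algebra $\RUCB$ of the weak topology gives $(v)$.

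For $(iii)$, the map $D(u)=u\otimes u^*$ is bounded and Lipschitz, and $D(gu)=gD(u)g^*$. Given unitaries $g_1,\dots,g_n$ and $\eps>0$, some convex combination $\Delta=\sum_pt_pD(u_p)$ satisfies $\norm{g_l\Delta g_l^*-\Delta}_\wedge<\eps$ for all $l$. Otherwise the Hahn--Banach theorem would give bounded real-linear functionals $\omega_l$ with $\sum_l\omega_l(D(g_lu)-D(u))\geq1$ for all $u$, and applying $m$ would yield $0\geq1$. The contractive bimodule map $a\otimes b\mapsto\sum_qt_q\,au_q^*\otimes u_qb$ sends $\Delta$ to
\[
\Delta'=\sum_{p,q}t_pt_q\,D(u_pu_q^*).
\]
This element is flip invariant, multiplies to $1$, and satisfies $\norm{g_l\Delta'-\Delta'g_l}_\wedge<\eps$. Since the unitaries span $A$, we obtain $(iii)$.

(2) Fix a state $\omega$ and put $f_{[a]}(u)=\omega(uau^*)$ for $a\in A$. By the Cauchy--Schwarz inequality,
\[
\abs{f_{[a]}(gu)-f_{[a]}(u)}\leq2\norm a\,(2-2\operatorname{Re}\omega(g))^{1/2},
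\]
so $f_{[a]}$ lies in $\RUCB$ for the weak topology. Moreover $(f_{[a]})^g=f_{[gag^*]}$. A right invariant mean $m$ therefore gives a unitarily invariant, hence tracial, state $a\mapsto m(f_{[a]})$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Polygons in noncommutative CW-complexes}\label{cw}

We recall the building blocks, for which see \cite{ELP}.

\begin{Def}\label{nccw}
Let $\gamma_0,\gamma_1\colon E\to F$ be $*$-homomorphisms between finite-dimensional $C^*$-algebras. The associated \emph{one-dimensional noncommutative CW-complex} is
\[
A=\{(e,p)\in E\oplus C([0,1],F)\mid p(0)=\gamma_0(e),\ p(1)=\gamma_1(e)\}.
\]
\end{Def}

\begin{Thm}\label{block}
If $A$ is as in Definition \ref{nccw}, with $\gamma_0$ and $\gamma_1$ unital, then $\UU(A)$ is amenable.
\end{Thm}

\begin{proof}
Put $K=\UU(F)$. An element $g\in\UU(A)$ consists of $g_E\in\UU(E)$ and a path $s\mapsto g(s)$ in $K$ from $\gamma_0(g_E)$ to $\gamma_1(g_E)$. All integrals refer to Haar probability measures.

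\smallskip
\emph{The random polygon.} For an element $x=(x_E,x_1,\dots,x_N)$ of the compact group $G_N=\UU(E)\times K^N$, set $x_0=\gamma_0(x_E)$ and $x_{N+1}=\gamma_1(x_E)$. Define $P(x)\in\UU(A)$ by
\[
P(x)_E=x_E,\qquad P(x)\Bigl(\frac{j+t}{N+1}\Bigr)=x_j\,(x_j^*x_{j+1})^t\qquad(0\leq j\leq N,\ 0\leq t\leq1).
\]
Here $w^t=\exp(t\log w)$, with arguments taken in $(-\pi,\pi]$. The logarithm is a Borel map on $K$, so $P$ is Borel. On the compact set $V=\{w\in K\mid\norm{w-1}\leq3/2\}$ the logarithm is continuous, so $(w,t)\mapsto w^t$ is uniformly continuous on $V\times[0,1]$.

For $v,w\in K$ let $k(v,w)=c\max\{0,1-\norm{v-w}\}$, with $c>0$ chosen so that $\int_Kk(v,w)^2\,dw=1$. By invariance, $c$ does not depend on $v$. Put
\[
\xi(x)=\prod_{j=1}^Nk(x_{j-1},x_j),\qquad m_N(f)=\int_{G_N}f(P(x))\,\xi(x)^2\,dx.
\]
Note that $\xi$ has no factor for the closing step from $x_N$ to $x_{N+1}$. Integrating over $x_N,x_{N-1},\dots,x_1$ in this order therefore gives $\norm\xi_2=1$, so $m_N$ is a mean.

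For $g\in\UU(A)$ let $\hat g=(g_E,g(1/N),g(2/N),\dots,g(1))\in G_N$. The boundary conditions give
\begin{equation}\label{sample}
\hat g_j=g(j/N)\quad(0\leq j\leq N),\qquad\hat g_{N+1}=\hat g_N.
\end{equation}
Since $g$ is uniformly continuous and $\abs{\frac jN-\frac{j+t}{N+1}}\leq\frac1N$, we have $P(\hat g)\to g$ as $N\to\infty$. Hence the unitaries with Lipschitz paths are dense. Fix such a unitary $g$, with Lipschitz constant $L$, and let $N\geq\max\{2L,cL\}$. By Lemma \ref{dense}, it suffices to show that $m_N(f_g-f)\to0$ for each $f\in\RUCB(\UU(A))$.

\smallskip
\emph{The density is almost invariant.} For $a,b,v\in K$, the functions $w\mapsto k(v,w)$ and $w\mapsto k(av,bw)$ are unit vectors in $L^2(K)$ that differ pointwise by at most $c\norm{a-b}$. Thus
\[
\int_Kk(v,w)\,k(av,bw)\,dw\geq1-\tfrac12c^2\norm{a-b}^2.
\]
Consider the unit vector $\eta(x)=\xi(\hat gx)=\prod_{j=1}^Nk(\hat g_{j-1}x_{j-1},\hat g_jx_j)$. We integrate $\xi\eta$ over $x_N,\dots,x_1$ in this order. All factors are non-negative and $\norm{\hat g_{j-1}-\hat g_j}\leq L/N$, so
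\[
\langle\xi,\eta\rangle\geq\Bigl(1-\frac{c^2L^2}{2N^2}\Bigr)^N\geq1-\frac{c^2L^2}{2N}.
\]
Hence $\norm{\xi-\eta}_2\leq cL/\sqrt N$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{density}
\norm{\xi^2-\eta^2}_1\leq\norm{\xi-\eta}_2\,\norm{\xi+\eta}_2\leq\frac{2cL}{\sqrt N}.
\end{equation}

\smallskip
\emph{The polygon is almost equivariant.} We claim that
\begin{equation}\label{equiv}
\sup_{\xi(x)\neq0}\norm{P(\hat gx)-gP(x)}\to0\qquad(N\to\infty).
\end{equation}
Let $\xi(x)\neq0$, and denote the increments of $x$ and $\hat gx$ by $w_j=x_j^*x_{j+1}$ and $z_j=x_j^*\hat g_j^*\hat g_{j+1}x_{j+1}$. The $E$-components of $P(\hat gx)$ and $gP(x)$ agree. At $s=\frac{j+t}{N+1}$ their paths differ by
\[
\norm{\hat g_jx_jz_j^t-g(s)x_jw_j^t}\leq L/N+\norm{z_j^t-w_j^t}.
\]
For $j=N$ the last term vanishes, since $z_N=w_N$ by \eqref{sample}. For $j<N$ we have $\norm{w_j-1}<1$ and $\norm{z_j-w_j}\leq L/N\leq1/2$. So both increments lie in $V$, and uniform continuity on $V\times[0,1]$ proves \eqref{equiv}.

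\smallskip
\emph{Conclusion.} Invariance of Haar measure on $G_N$ gives $m_N(f)=\int f(P(\hat gx))\,\eta(x)^2\,dx$. Therefore
\[
\abs{m_N(f_g-f)}\leq\sup_{\xi(x)\neq0}\abs{f(gP(x))-f(P(\hat gx))}+\norm f_\infty\,\norm{\xi^2-\eta^2}_1.
\]
This tends to zero by \eqref{density}, \eqref{equiv} and the uniform continuity of $f$.
\end{proof}

\subsection{Inductive limits}\label{limits}

We allow non-unital algebras, and connecting maps that are neither unital nor injective. Let $A^+$ denote $A$ with a new unit adjoined, and regard $\UU(A)$ as the group of unitaries in $1+A\subset A^+$. For unital $A$ this is isometrically isomorphic to the usual unitary group. Division by the scalar part is a Lipschitz homomorphism $q$ from $\UU(A^+)$ onto $\UU(A)$.

\begin{proof}[Proof of Theorem \ref{main}, first assertion]
Let $A=\varinjlim A_i$, with each $A_i$ as in Definition \ref{nccw}. Then $A^+=\varinjlim A_i^+$, with unital canonical maps $\psi_i\colon A_i^+\to A^+$. Each $A_i^+$ is the complex associated with the unital extensions $E^+\to F$ of the two maps defining $A_i$. By Theorem \ref{block}, there is a left invariant mean $\mu_i$ for $\UU(A_i^+)$.

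The groups $\psi_i(\UU(A_i^+))$ increase with $i$, and a standard perturbation shows that their union is dense in $\UU(A^+)$. Indeed, given $u\in\UU(A^+)$ and $0<\eps<1/3$, choose $i$ and $a\in A_i^+$ with $\norm{\psi_i(a)-u}<\eps$. Then $\psi_i(a^*a-1)$ and $\psi_i(aa^*-1)$ have norm less than $3\eps$. After moving $a$ to a later stage, so do $a^*a-1$ and $aa^*-1$. Now $a$ is invertible, and the unitary $v=a\abs a^{-1}$ satisfies $\norm{v-a}=\norm{1-\abs a}<3\eps$. Thus $\norm{\psi_i(v)-u}<4\eps$.

The mean $m_i(f)=\mu_i(f\circ q\circ\psi_i)$ on $\RUCB(\UU(A))$ is left invariant under $q(\psi_i(\UU(A_i^+)))$. These subgroups increase and have dense union, so Lemma \ref{dense} applies.
\end{proof}

\subsection{Classifiable algebras}\label{elliott}

We quote two results from the Elliott program. The first is Elliott's theorem on the range of the invariant \cite[Theorem 5.2.3.2 and p.~87]{Ell}, in the torsion-free form worked out by Thiel \cite{Thiel}. We follow \cite[Section 3.2]{AST} for this attribution. The second is the classification theorem, the work of many authors, as stated in \cite[Theorem A and Corollary D]{CETWW}.

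\begin{Thm}[Elliott, Thiel]\label{range}
Let $A$ be simple, separable, unital, nuclear, stably finite and $\mathcal Z$-stable, with $K_0(A)$ torsion-free. Then the Elliott invariant of $A$ is realized by a simple, unital, infinite-dimensional inductive limit of a sequence of one-dimensional noncommutative CW-complexes.
\end{Thm}

\begin{Thm}[Classification]\label{class}
For infinite-dimensional, simple, separable, unital, nuclear $C^*$-algebras, $\mathcal Z$-stability is equivalent to finite nuclear dimension. Two such algebras that are $\mathcal Z$-stable, satisfy the UCT and have isomorphic Elliott invariants are isomorphic.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}, second assertion]
Let $A$ be as in the statement. As $A$ is simple and nuclear, $(i)$ just says that $A$ has a tracial state. Proposition \ref{soft} and Theorem \ref{ozawa} give
\[
(iv)\Rightarrow(iii)\Rightarrow(ii)\Rightarrow(i)\qquad\text{and}\qquad(iv)\Rightarrow(v)\Rightarrow(i).
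\]
Assume $(i)$. A tracial state on a simple algebra is faithful, so $A$ is stably finite. Let $B$ be the inductive limit provided by Theorem \ref{range}. Its building blocks are of type I and have nuclear dimension at most one. So $B$ satisfies the UCT \cite{RS} and has nuclear dimension at most one \cite{WZ}. Theorem \ref{class} gives $A\cong B$, and the first assertion yields $(iv)$.
\end{proof}

\section{Examples and remarks}\label{remarks}

\subsection{The circle}

Take $E=F=\mathbb C$ and $\gamma_0=\gamma_1=\mathrm{id}$, so that $A=C(\mathbb T)$. The winding number of $P(x)$ is within $1/2$ of $\frac1{2\pi}\sum_{j=1}^N\arg(x_{j-1}^*x_j)$. Under $\xi^2\,dx$ this is a sum of $N$ independent, identically distributed variables, so it spreads over a range of order $\sqrt N$. Multiplication by a fixed unitary shifts the winding number by a constant. This illustrates the rate in \eqref{density}, and shows how the mean becomes invariant under unitaries outside the identity component.

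\subsection{Scope of the method}

The argument concerns the uniform topology. It does not recover the finer conclusions of \cite{MM} about bounded Borel functions, or those of \cite{P20,P26} about the $H^1$-topology.

Dimension one is used twice. Omitting the closing step leaves a chain of vertices that can be integrated out one at a time, and $N$ errors of size $N^{-2}$ have a small sum. A square grid has cycles, and the number of its edges is of order $N^2$. We therefore make no claim about two-dimensional complexes, or about torsion in $K_0$.

\end{document}
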